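\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mR}{\mathfrak{R}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\RiskOpt}{\mathrm{RiskOpt}}
\newcommand{\RiskLin}{\mathrm{RiskLin}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Sh}{\mathrm{Sh}}
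\newcommand{\Fro}{\mathrm{Fro}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\step}[1]{\medskip\par\noindent\textbf{#1$^o$.}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp Suboptimality Factors for Linear Recovery\\ from Indirect Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A signal $x$ from an origin-symmetric convex compact set $\cX$ is observed as $\omega=Ax+\xi\in\bR^m$, and $Bx\in\bR^\nu$ is to be recovered in a given norm. Juditsky and Nemirovski proved that if $\cX$ and the unit ball of the conjugate norm are spectratopes of sizes $D$ and $F$, then an efficiently computable linear estimate is minimax optimal under Gaussian noise within the factor $O(\sqrt{\ln D\ln F})$. We show that for all sets and norms the best linear estimate loses at most the factor $9T_2C_2$, where $T_2$ is the type 2 constant of $\cX$ and $C_2$ is the cotype 2 constant of the norm. A version of this bound holds for the estimate of Juditsky and Nemirovski, and eliminates $\ln F$ for the $\|\cdot\|_p$-norms, $1\le p\le2$, and for the nuclear norm. We then obtain factors which do not depend on the geometry at all. For the uniform norm, an efficiently computable linear estimate loses $O(\ln\ln\nu)$, in place of the known $O(\sqrt{\ln\nu})$. For an arbitrary norm, a polyhedral estimate loses $O(\ln\min[m,\nu])$. Examples show that the factors $T_2C_2$ and $\ln\ln\nu$ are attained, and that for Euclidean loss the linear estimates are uniformly optimal within a constant exactly when $T_2$ is bounded.
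\end{abstract}

\section{Introduction}

How much is lost by using only linear estimates is an old question of minimax theory, see \cite{Pinsker,IK,DLM,Don}. We study it in the setting of Juditsky and Nemirovski \cite{JN}. One observes
\begin{equation}\label{obs}
\omega=Ax+\xi\in\bR^m
\end{equation}
and wants to recover $Bx\in\bR^\nu$. The matrices $A,B$ are known, and the signal $x$ belongs to a known convex compact set $\cX\subset\bR^n$ with $\cX=-\cX$. All that is known about the noise is that $\bE\{\xi\xi^T\}\preceq Q$ for some $Q$ in a given convex compact set $\cQ$ of positive definite matrices. Given a norm $\|\cdot\|$ on $\bR^\nu$, the risk $\Risk[\wh w]$ of an estimate $\wh w(\cdot)$ is the supremum of $\bE\|\wh w(\omega)-Bx\|$ over all such signals and noises. The benchmark is the Gaussian minimax risk
\[
\RiskOpt=\sup_{Q\in\cQ}\,\inf_{\wh w}\,\sup_{x\in\cX}\bE_{\xi\sim\cN(0,Q)}\|\wh w(Ax+\xi)-Bx\|.
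\]
When the noise is known to be $\cN(0,I_m)$, we speak of the {\sl standard Gaussian case}. In that case all risks refer to this noise, and $\RiskLin$ is the smallest risk of a linear estimate $H^T\omega$.

Let $\cB_*$ be the unit ball of the norm $\|\cdot\|_*$ conjugate to $\|\cdot\|$. The main result of \cite{JN} (Proposition 3.3 of the arXiv version, whose numbering we use) assumes that $\cX$ and $\cB_*$ are {\sl spectratopes} of sizes $D$ and $F$, see Section \ref{sec:ex}. It states that an explicit convex problem yields a linear estimate with
\begin{equation}\label{old}
\Risk\le 64\sqrt{(2\ln F+10\ln2)(2\ln D+10\ln2)}\;\RiskOpt .
\end{equation}
We determine when these logarithms are needed, and what remains true without the spectratopic assumption. In short, our results (Propositions \ref{pr:main}, \ref{pr:mod} and \ref{pr:comp}) are as follows.
\begin{quote}\sl
{\bf A.} For all $\cX$, $\|\cdot\|$, $A$, $B$, $\cQ$ there is a linear estimate with
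\[
\Risk\le 9\,T_2\,C_2\,\RiskOpt,
\]
where $T_2$ is the type 2 constant of $\cX$ and $C_2$ is the cotype 2 constant of $\|\cdot\|$. The estimate of \cite{JN} obeys the same bound with $T_2,C_2$ replaced by two constants $\tau,\kappa$ of the underlying semidefinite relaxation.

{\bf B.} In the standard Gaussian case, whatever $\cX$, $A$, $B$ are, there is a polyhedral estimate with
\[
\Risk\le C\ln(2+\min[m,\nu])\,\RiskOpt .
\]
For the uniform norm there is a linear estimate with
\[
\Risk\le C\ln(2+\min[m,\ln2\nu])\,\RiskOpt ,
\]
and it is efficiently computable when $\cX$ is computationally tractable.
\end{quote}
Throughout, $C$ and $c$ are positive absolute constants. The progress over earlier work is the following.
\begin{itemize}
\item The factor $9\tau\kappa$ is always smaller than the one in (\ref{old}). For the $\|\cdot\|_p$-norms with $1\le p\le2$ and for the nuclear norm, which are the examples of losses given in \cite{JN}, the dependence on $F$ disappears. If, in addition, $\cX$ is a $\|\cdot\|_q$-ball with $2\le q<\infty$, the factor is at most $16\sqrt{q-1}$ in all dimensions.
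\item For direct observations and Euclidean loss, Neykov \cite{Ney} built estimates over type 2 bodies which are optimal up to logarithmic factors. He conjectured that a linear projection estimate loses only a polynomial of $T_2$. Corollary \ref{cor:proj} proves this conjecture.
\item For the uniform norm and a general convex set, the factor which follows from \cite{IK,Don} is $O(\sqrt{\ln\nu})$, see \cite[Section 1]{JN}. For symmetric sets we reduce it to $O(\ln\ln\nu)$.
\item Polyhedral estimates were known to be near-optimal for spectratopes, for linear forms, and in certain diagonal problems \cite{JNpoly,JN26}. Statement {\bf B} covers all symmetric convex sets and all norms. For a general norm, however, the number of contrasts may be exponential in $\nu$.
\item The bounds are sharp. The factor $\sqrt{\ln D\ln F}$ is attained, up to a constant, when $D=F$, so that both $T_2$ and $C_2$ are needed in {\bf A} (Proposition \ref{pr:sharp}). For Euclidean loss, bounded $T_2$ is {\sl necessary} for a bounded factor. Finally, one might hope for an absolute constant in {\bf B}, as in the case $\nu=1$. This is false: the worst-case ratio $\RiskLin/\RiskOpt$ for the uniform norm has the exact order $\ln\ln\nu$ (Proposition \ref{pr:tree}).
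\end{itemize}

Several ingredients come from elsewhere. The proof of {\bf A} follows the plan of \cite{JNl2,JN}, in which duality produces a Gaussian prior. The product $T_2C_2$ is the constant in Maurey's extension theorem \cite{Maurey}, which is the noiseless counterpart of {\bf A}; for the role of type and cotype in quadratic maximization see \cite{BLN}. The proof of {\bf B} starts with a minimax argument of the kind used in work on Talagrand's convexity problem, cf.\ \cite{Ercan}. Posterior means and mutual information were related to Gaussian widths in \cite{Zadik}. The iteration of posterior means in Section \ref{pf:mod} and the example in Section \ref{pf:tree} are, as far as we know, new.

Section \ref{sec:prel} introduces the constants $\tau$ and $\kappa$. Section \ref{sec:lin} presents statement {\bf A} and its sharpness, and Section \ref{sec:gen} does the same for {\bf B}. The proofs are collected in Section \ref{sec:proofs}.

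\section{Preliminaries}\label{sec:prel}

Passing to the linear span of $\cX$ when necessary, we treat $\cX$ as the unit ball of a norm $\|\cdot\|_\cX$. We write $\phi_{\cal Z}$ for the support function of a set ${\cal Z}$, and $\|\cdot\|_{\Sh,1}$, $\|\cdot\|_\Fro$ for the nuclear and Frobenius norms. Minimizers are always selected measurably. With independent $g_i\sim\cN(0,1)$, the constants $T_2$ and $C_2$ are the smallest ones such that, for all finite families of vectors,
\[
\bE\Big\|\sum_ig_ix_i\Big\|_\cX^2\le T_2^2\sum_i\|x_i\|_\cX^2,\qquad
\sum_i\|w_i\|^2\le C_2^2\,\bE\Big\|\sum_ig_iw_i\Big\|^2 .
\]
They do not exceed their Rademacher analogues by more than an absolute factor.

We use two known facts about a zero mean Gaussian vector $\zeta$ and a seminorm $\theta$. By Anderson's lemma \cite{And}, $\theta(\zeta+a)$ stochastically dominates $\theta(\zeta)$ for every vector $a$. By \cite[Corollary 3]{LO},
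\begin{equation}\label{LO}
\big(\bE\,\theta^2(\zeta)\big)^{1/2}\le\sqrt{\pi/2}\;\bE\,\theta(\zeta).
\end{equation}

\subsection{Lifts and their constants}

A {\sl lift} of $\cX$ is a convex compact set $\cW\subset\bS^n_+$ which contains $xx^T$ for every $x\in\cX$. We put
\[
\tau(\cW)=\max_{W\in\cW}\big(\bE_{\eta\sim\cN(0,W)}\|\eta\|_\cX^2\big)^{1/2}\quad[\ge1].
\]
Given a lift $\cV\subset\bS^\nu_+$ of $\cB_*$, we put, for $\Sigma\in\bS^\nu_+$,
\begin{equation}\label{psi}
\psi(\Sigma)=\max_{V\in\cV}\|V^{1/2}\Sigma^{1/2}\|_{\Sh,1}
=\max_{V,Z}\left\{\Tr(Z):\ V\in\cV,\ \begin{bmatrix}V&Z\\ Z^T&\Sigma\end{bmatrix}\succeq0\right\}.
\end{equation}
The two expressions agree because the feasible $Z$ are the matrices $V^{1/2}O\Sigma^{1/2}$ with $O$ of spectral norm at most 1. The following properties are read off from (\ref{psi}).
\begin{enumerate}
\item[($P_1$)] $\psi$ is continuous, concave and positively homogeneous of degree $1/2$. The function $G\mapsto\psi(GG^T)=\max_{V\in\cV}\|V^{1/2}G\|_{\Sh,1}$ is convex.
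\item[($P_2$)] If $u,\zeta$ are random vectors with $\bE\{uu^T\}\in\cV$ and $\bE\{\zeta\zeta^T\}\preceq\Sigma$, then $\bE\{u^T\zeta\}\le\psi(\Sigma)$. Equality holds for some zero mean jointly Gaussian pair with $\zeta\sim\cN(0,\Sigma)$.
\item[($P_3$)] If $\bE\{\zeta\zeta^T\}\preceq\Sigma$, then $\bE\|\zeta\|\le\psi(\Sigma)$. Indeed, apply ($P_2$) to $u\in\cB_*$ with $u^T\zeta=\|\zeta\|$.
\end{enumerate}
We define $\kappa(\cV)$ as the smallest constant such that
\[
\psi(\Sigma)\le\kappa(\cV)\big(\bE_{\zeta\sim\cN(0,\Sigma)}\|\zeta\|^2\big)^{1/2}\qquad\forall\,\Sigma\succeq0 .
\]

\subsection{Examples}\label{sec:ex}

The smallest lift of $\cX$ is $\Conv\{xx^T:x\in\cX\}$, but it is in general computationally intractable. Spectratopes have tractable lifts. A {\sl spectratope} of size $D=\sum_kd_k$ is a set
\[
\{Py:\ \exists t\in\cT:\ R_k^2[y]\preceq t_kI_{d_k},\ k\le K\}.
\]
Here $R_k[\cdot]$ are linear maps into $\bS^{d_k}$ with no common kernel, and $\cT\subset\bR^K_+$ is a convex compact set which contains a positive vector and satisfies $0\le t'\le t\in\cT\Rightarrow t'\in\cT$. Let $\cR_k$ be the linear map with $\cR_k[yy^T]=R_k^2[y]$. The {\sl standard lift} of the spectratope is
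\[
\{PYP^T:\ Y\succeq0,\ \exists t\in\cT:\ \cR_k[Y]\preceq t_kI_{d_k},\ k\le K\};
\]
it is compact by \cite[Lemma 5.1]{JN}. As in \cite{JN}, a set $\{x:\|Gx\|_q\le1\}$ with $q\ge2$ and $\ker G=\{0\}$ is represented by $R_k[x]=[Gx]_k$ and $\cT=\{t\ge0:\|t\|_{q/2}\le1\}$. The unit ball of the spectral norm is represented by $S^2[U]\preceq I$, where $S[U]=\left[\begin{smallmatrix}0&U^T\\ U&0\end{smallmatrix}\right]$.

\begin{lemma}\label{lem:const}
{\rm(i)} For the smallest lifts, $\tau=T_2$ and $\kappa\le C_2$.

{\rm(ii)} For the standard lifts of spectratopes $\cX$, $\cB_*$ of sizes $D$, $F$, one has $\tau^2\le2\ln(2D)+2$ and $\kappa^2\le2\ln(2F)+2$.

{\rm(iii)} For the standard lift of $\cX=\{x:\|Gx\|_q\le1\}$, $2\le q<\infty$, one has $\tau^2\le q-1$.

{\rm(iv)} For the standard lift of $\cB_*$, one has $\kappa=1$ for the Euclidean norm, $\kappa\le\sqrt{\pi/2}$ for $\|\cdot\|_p$ with $1\le p\le2$, and $\kappa\le\sqrt3$ for the nuclear norm.
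\end{lemma}
For the proof, see Section \ref{pf:const}.

\section{Linear estimation with a dimension-free factor}\label{sec:lin}

\subsection{Building the estimate}

Fix lifts $\cW$ of $\cX$ and $\cV$ of $\cB_*$, and consider the convex problem
\begin{equation}\label{opt}
\begin{array}{c}
\Opt=\min\limits_{H\in\bR^{m\times\nu}}\{\Phi(H)+\Psi(H)\},\\[2mm]
\Phi(H)=\max\limits_{W\in\cW}\psi\big([B-H^TA]W[B-H^TA]^T\big),\qquad\Psi(H)=\max\limits_{Q\in\cQ}\psi(H^TQH).
\end{array}
\end{equation}

\begin{remark}\label{rem:sdp}\rm
By semidefinite duality, for $V,W\succeq0$ and a matrix $G$ of matching size,
\[
\|V^{1/2}GW^{1/2}\|_{\Sh,1}=\inf_{\Theta,\Theta'}\left\{\Tr(V\Theta)+\Tr(W\Theta'):\begin{bmatrix}\Theta&\frac12G\\ \frac12G^T&\Theta'\end{bmatrix}\succeq0\right\}.
\]
By the minimax theorem, $\Phi(H)$ is therefore the infimum of $\phi_\cV(\Theta)+\phi_\cW(\Theta')$ under this constraint with $G=B-H^TA$. The same holds for $\Psi(H)$ with $G=H^T$ and $\cQ$ in place of $\cW$. Thus (\ref{opt}) is efficiently solvable when $\cW,\cV,\cQ$ are tractable.

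For standard lifts, write $V=MYM^T$, where $M$ is the matrix $P$ of the spectratope $\cB_*$, and apply the identity to $Y$ and $M^TG$ (and similarly on the side of $\cX$). Expressing the support functions by conic duality, as in \cite[Section 5.2.2, item 1$^o$]{JN}, turns (\ref{opt}) into the problem of \cite[Proposition 3.1]{JN}. So in this case our estimate {\sl is} that of Juditsky and Nemirovski.
\end{remark}

\subsection{Near-optimality}

\begin{proposition}\label{pr:main}
Problem {\rm(\ref{opt})} is solvable, and every optimal solution $H_*$ satisfies
\[
\Risk[H_*^T\omega]\le\Opt\le9\,\tau(\cW)\,\kappa(\cV)\,\RiskOpt .
\]
In particular, the smallest lifts give $\Risk[H_*^T\omega]\le9\,T_2C_2\,\RiskOpt$.
\end{proposition}
For the proof, see Section \ref{pf:main}. By Lemma \ref{lem:const}, the factor in (\ref{old}) can be replaced, for the same estimate, as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
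signal set&loss&factor\\\hline
spectratope of size $D$&$\cB_*$ a spectratope of size $F$&$18\sqrt{(\ln2D+1)(\ln2F+1)}$\\
spectratope of size $D$&$\|\cdot\|_p$, $1\le p\le2$, or nuclear&$16\sqrt{2\ln2D+2}$\\
$\|Gx\|_q\le1$, $2\le q<\infty$&$\|\cdot\|_p$, $1\le p\le2$, or nuclear&$16\sqrt{q-1}$\\\hline
\end{tabular}
\end{center}

\begin{corollary}\label{cor:proj}
Let $A=B=I_n$, $\cQ=\{\sigma^2I_n\}$ and $\|\cdot\|=\|\cdot\|_2$. There is an orthoprojector $\Pi$ such that
\[
\max_{x\in\cX}\bE\|\Pi\omega-x\|_2^2=\max_{x\in\cX}\|x-\Pi x\|_2^2+\sigma^2\,\mathrm{rank}\,\Pi\le324\,T_2^2\,\RiskOpt^2,\qquad\xi\sim\cN(0,\sigma^2I_n).
\]
\end{corollary}
Indeed, take the smallest lifts and put $G=H_*^T$. Here $\psi(\Sigma)=\sqrt{\Tr\,\Sigma}$, so $\Psi(H_*)=\sigma\|G\|_\Fro$. Let $\Pi$ project onto the span of the eigenvectors of $(I-G)^T(I-G)$ with eigenvalues below $1/4$. On this span $\|Gx\|_2\ge\|x\|_2/2$, whence $\mathrm{rank}\,\Pi\le4\|G\|_\Fro^2$. Also $\|x-\Pi x\|_2\le2\|x-Gx\|_2\le2\Phi(H_*)$ on $\cX$. The left hand side is thus at most $4\,\Opt^2$.

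Since $\RiskOpt^2$ does not exceed the minimax mean squared error, this is the bound conjectured in \cite[Section 2]{Ney}. For $\cX=\{\|Gx\|_q\le1\}$, where $G$ has $k$ rows, it gives the factor $O(\min[q,\ln2k])$ for squared risks. Javanmard and Zhang \cite{JZ} proved the factor $O(\ln k)$ for $q=\infty$ and conjectured it for all $q\ge2$.

\subsection{Sharpness}

Consider the standard Gaussian case. Let $\Lambda(\cX)$ be the supremum of $\RiskLin/\RiskOpt$ over all $A$ and all $B$ not vanishing on $\cX$, the loss being Euclidean.

\begin{proposition}\label{pr:sharp}
{\rm(i)} For every $D\ge2$ there is a problem in which $\cX$ is a cube, both $\cX$ and $\cB_*$ are spectratopes of size at most $D$, and $\RiskLin\ge c\ln D\cdot\RiskOpt>0$.

{\rm(ii)} There is a nondecreasing real-valued function $\varphi$ such that, for every $\cX$ in every dimension,
\[
\Lambda(\cX)\le9T_2\quad\hbox{and}\quad T_2\le\varphi(\Lambda(\cX)).
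\]

{\rm(iii)} For the unit $\|\cdot\|_q$-ball in $\bR^n$, $\Lambda$ is within an absolute constant factor of $\sqrt{\min[q,\ln2n]}$ when $2\le q\le\infty$, and of $\sqrt n$ when $q=1$.
\end{proposition}
For the proof, see Section \ref{pf:sharp}. In (i), $T_2$ and $C_2$ are both $O(\sqrt{\ln D})$, so the full product $T_2C_2$ is lost. We do not know whether $\varphi$ in (ii) can be taken linear. The noiseless analogue of (ii) is the question whether Maurey's extension property implies type 2, see \cite{CN}. Our proof uses the noise and does not address that question.

\section{Estimation without geometric assumptions}\label{sec:gen}

\subsection{Situation and goal}

In this section we are in the standard Gaussian case; any known positive definite covariance reduces to it by whitening. We want factors which depend neither on $\cX$ nor on the norm.

Call a seminorm $\theta$ on $\bR^m$ {\sl admissible} if $\bE\,\theta(\xi)\le1$, and put
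\begin{equation}\label{mod}
\mR[\theta]=\max\{\|Bx\|:\ x\in\cX,\ \theta(Ax)\le1\},\qquad\mM=\inf\{\mR[\theta]:\ \theta\hbox{ admissible}\}.
\end{equation}
The quantity $\mM$ plays the role which the modulus of continuity plays for linear forms \cite{Don}. If $\wh x$ minimizes $\theta(\omega-Ay)$ over $y\in\cX$, then $z=(\wh x-x)/2$ belongs to $\cX$ and $\theta(Az)\le\theta(\xi)$. Hence $\|B\wh x-Bx\|\le2\max[1,\theta(\xi)]\,\mR[\theta]$, and
\begin{equation}\label{easy}
\RiskOpt\le4\mM .
\end{equation}
Our goal is to reverse this inequality.

Fix $u_1,\dots,u_N\in\cB_*$ such that $\|w\|\le2\max_i|u_i^Tw|$ for all $w$, and set
\[
d=\min[m,\ln2N].
\]
For the uniform norm we take the $N=\nu$ basic orths. For any norm, a $\frac12$-net of $\cB_*$ gives $N\le5^\nu$, so that $d\le3\min[m,\nu]$.

\subsection{Near-optimality}

Let $\RiskOpt_2$ be the minimax risk defined with $(\bE\|\cdot\|^2)^{1/2}$ in place of $\bE\|\cdot\|$.

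\begin{proposition}\label{pr:mod}
Let $J=\lceil\log_4(3d)\rceil$. For all $\cX$, $A$, $B$ and every norm,
\[
\mM\le16(J+3)\,\RiskOpt\le C\ln(2+d)\,\RiskOpt .
\]
For the Euclidean norm, $\mM\le8\sqrt{J+36}\;\RiskOpt_2$.
\end{proposition}
The proof is in Section \ref{pf:mod}. It produces a random signal with $\|Bx\|$ of order $\mM$ and with subgaussian $Ax$. Replacing this signal by its posterior mean changes $Bx$ by at most $2\,\RiskOpt$ on average, and it divides $\bE\|Ax\|_2^2$ by 4, up to an additive constant. After $J$ such replacements a two-point bound applies.

We now turn $\mM$ into an estimate. Let $U$ be the matrix with rows $u_i^T$, and for $H\in\bR^{m\times N}$ let
\[
\mb(H)=\max_{x\in\cX}\|(UB-H^TA)x\|_\infty,\qquad\ms(H)=\bE\|H^T\xi\|_\infty .
\]
Note that $\mb$ is the maximum of $N$ values of $\phi_\cX$. Given $\epsilon\in(0,1)$, simulate $S=\lceil16\pi(mN\ln13+\ln(2/\epsilon))\rceil$ independent vectors $\xi^s\sim\cN(0,I_m)$, and let $\wh H$ solve the convex problem
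\begin{equation}\label{saa}
\min_H\Big\{\mb(H)+\frac1S\sum_{s=1}^S\|H^T\xi^s\|_\infty\Big\}.
\end{equation}
For tractable $\cX$, this takes time polynomial in $m$, $n$, $N$ and $\ln(1/\epsilon)$.

\begin{proposition}\label{pr:comp}
With probability at least $1-\epsilon$ over the simulation, the following holds.

{\rm(i)} For the uniform norm, the linear estimate $\wh H^T\omega$ has risk at most $6\mM$.

{\rm(ii)} For any norm, let $\wh x$ minimize $\|\wh H^T(\omega-Ay)\|_\infty$ over $y\in\cX$. The polyhedral estimate $B\wh x$ has risk at most $24\mM$, and root mean square risk at most $31\mM$.

In addition, $\RiskLin\ge\mM/2$ for every norm.
\end{proposition}
For the proof, see Section \ref{pf:comp}. Propositions \ref{pr:mod} and \ref{pr:comp} give statement {\bf B}. The estimate in (ii) has the form introduced in \cite{JNpoly}, but its contrasts are not required to have a common length.

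\subsection{Sharpness}

\begin{proposition}\label{pr:tree}
For every integer $L\ge1$ there are $\cX$ and $A$ with $m\le2^{58L}$ such that:

{\rm(i)} for the uniform norm and some $B$ with $\log_2\log_2\nu\le44L+1$,
\[
\RiskOpt\le16,\qquad\mM\ge L,\qquad\RiskLin\ge L/2;
\]

{\rm(ii)} for the Euclidean norm and $B=I$, one has $\RiskOpt_2\le6$ and $\mM\ge\sqrt L$.
\end{proposition}
For the proof, see Section \ref{pf:tree}. Thus both bounds of Proposition \ref{pr:mod} have the right order in $d$. Zero rows can be added to $A$ and $B$, so for the uniform norm the largest ratio $\RiskLin/\RiskOpt$ has exact order $\ln\ln\nu$ for given $\nu$, and $\ln m$ for given $m$. For polyhedral estimates the lower bounds concern the guarantee $\mR[\theta]$; we make no claim about the actual risk of a particular minimizer.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:const}}\label{pf:const}

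\step1 The smallest lift of $\cX$ consists of the sums $\sum_ix_ix_i^T$ with $\sum_i\|x_i\|_\cX^2\le1$, so $\tau=T_2$. Likewise, let $V=UU^T$, where the columns of $U$ satisfy $\sum_i\|u_i\|_*^2\le1$. Then
\[
\|V^{1/2}\Sigma^{1/2}\|_{\Sh,1}=\|U^T\Sigma^{1/2}\|_{\Sh,1}=\sum_iu_i^Tw_i,
\]
where $w_i$ are the columns of $\Sigma^{1/2}O$ for some $O$ of spectral norm at most 1. Since $\sum_iw_iw_i^T\preceq\Sigma$, this quantity is at most $(\sum_i\|w_i\|^2)^{1/2}\le C_2(\bE\|\zeta\|^2)^{1/2}$ with $\zeta\sim\cN(0,\Sigma)$. This proves (i).

\step2 Let $\eta\sim\cN(0,W)$ with $W$ in the standard lift. By \cite[Lemma 5.2]{JN}, $\Prob\{\|\eta\|_\cX^2>s\}\le2D\e^{-s/2}$ for $s\ge1$. Integrating gives $\tau^2\le2\ln(2D)+2$. For the Gaussian pair in ($P_2$) we have $\psi(\Sigma)\le(\bE\|u\|_*^2)^{1/2}(\bE\|\zeta\|^2)^{1/2}$, and the bound just proved, applied to $\cB_*$, completes (ii).

In (iii), the standard deviations $\sigma_k$ of $[G\eta]_k$ satisfy $\sum_k\sigma_k^q\le1$. Hence $\bE\|G\eta\|_q^2\le(\bE|g_1|^q)^{2/q}\le q-1$.

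\step3 For $\|\cdot\|_p$, the pair in ($P_2$) satisfies, by the H\"older and Jensen inequalities,
\[
\bE\{u^T\zeta\}\le\sum_i\sqrt{V_{ii}\Sigma_{ii}}\le\big\|(\sqrt{\Sigma_{ii}})_i\big\|_p=\sqrt{\pi/2}\,\big\|(\bE|\zeta_i|)_i\big\|_p\le\sqrt{\pi/2}\,\bE\|\zeta\|_p .
\]
For $p=2$ we get $\psi(\Sigma)=\sqrt{\Tr\,\Sigma}$, the value being attained at $V=\Sigma/\Tr\,\Sigma$, so $\kappa=1$.

For the nuclear norm we use the truncation argument of Haagerup and Musat \cite{HM}. Let $(U,\zeta)$ be the Gaussian pair in ($P_2$), so that $S[U]=\sum_ig_iS_i$ with $\sum_iS_i^2\preceq I$. Then
\[
\bE\,S^4[U]=\sum_{i,j}\big(S_i^2S_j^2+S_iS_j^2S_i+(S_iS_j)^2\big)\preceq3I,
\]
where the last terms are bounded by means of $M^2+(M^T)^2\preceq MM^T+M^TM$. Clip the singular values of $U$ at $s=\sqrt3/2$ to get $U'$, and put $U''=U-U'$. As $\sigma-s\le\sigma^2/(4s)$ for all $\sigma$, we have $\bE\,S^2[U'']\preceq\bE\,S^4[U]/12\preceq I/4$. Applying ($P_2$) to $2U''$ gives $\psi(\Sigma)\le s\,\bE\|\zeta\|_{\Sh,1}+\psi(\Sigma)/2$. So $\kappa\le\sqrt3$.\qed

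\subsection{Proof of Proposition \ref{pr:main}}\label{pf:main}

\step1 By ($P_3$), $\|(B-H^TA)x\|\le\Phi(H)$ on $\cX$, and $\bE\|H^T\xi\|\le\Psi(H)$ for every allowed noise. Hence $\Risk[H^T\omega]\le\Phi(H)+\Psi(H)$. The second inequality, for a nondegenerate Gaussian noise, also shows that $\Psi$ is coercive. So (\ref{opt}) is solvable.

\step2 By ($P_1$), the function $\psi([B-H^TA]W[B-H^TA]^T)+\psi(H^TQH)$ is continuous, convex in $H$ and concave in $(W,Q)$. By the minimax theorem, there are $W\in\cW$ and $Q\in\cQ$ for which its infimum over $H$ equals $\Opt$.

Let $\eta\sim\cN(0,W)$ and $\xi\sim\cN(0,Q)$ be independent, and let $\omega=A\eta+\xi$. Then $\bE\{B\eta|\omega\}=\bar H^T\omega$ for some $\bar H$. The error $\zeta=B\eta-\bar H^T\omega$ is Gaussian and independent of $\omega$. Its covariance is $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1=[B-\bar H^TA]W[B-\bar H^TA]^T$ and $\Sigma_2=\bar H^TQ\bar H$. With $\mu=(\bE\|\zeta\|^2)^{1/2}$, concavity and homogeneity give
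\begin{equation}\label{optmu}
\Opt\le\psi(\Sigma_1)+\psi(\Sigma_2)\le2\psi(\Sigma/2)=\sqrt2\,\psi(\Sigma)\le\sqrt2\,\kappa\mu .
\end{equation}

\step3 We may assume $\mu>0$. Let $\wh w$ be any estimate, and let $\rho$ be its maximal expected error over $\cX$ under the noise $\cN(0,Q)$. Put $t=\sqrt{2\pi}\,\tau>1$, take an independent $\xi'\sim\cN(0,Q)$, and set
\[
\widetilde w=t\,\wh w\big(\omega/t+\sqrt{1-t^{-2}}\,\xi'\big).
\]
Given $\eta$, the argument of $\wh w$ has distribution $\cN(A\eta/t,Q)$. So the conditional expectation of $\|\widetilde w-B\eta\|$ is at most $t\rho$ when $\eta\in t\cX$. Also $\Prob\{\eta\notin t\cX\}\le\tau^2/t^2=1/(2\pi)$. Anderson's lemma, applied conditionally on $(\omega,\xi')$, yields for every $r>0$
\[
\bE\min[\|\zeta\|,r]\le\bE\min[\|\widetilde w-B\eta\|,r]\le t\rho+\frac r{2\pi}.
\]
By (\ref{LO}) and the inequality $\min[s,r]\ge s-s^2/(4r)$, the left hand side is at least $\sqrt{2/\pi}\,\mu-\mu^2/(4r)$. Taking $r=\sqrt{\pi/2}\,\mu$, we get $\mu/\sqrt{2\pi}\le t\rho$, that is, $\mu\le2\pi\tau\rho$. Thus $\mu\le2\pi\tau\,\RiskOpt$, and (\ref{optmu}) completes the proof, since $2\sqrt2\,\pi<9$.\qed

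\subsection{Proof of Proposition \ref{pr:sharp}}\label{pf:sharp}

\begin{lemma}\label{lem:ext}
Let $E\subset\bR^n$ be a subspace, and let $\|Bx\|\le1$ on $\cX\cap E$. There is $A$ for which, in the standard Gaussian case, $\RiskOpt\le3$ and
\[
\RiskLin\ge\inf\Big\{\max_{x\in\cX}\|Gx\|:\ G\hbox{ linear},\ G=B\hbox{ on }E\Big\}.
\]
\end{lemma}
{\bf Proof.} Let $A=\sigma^{-1}\Pi$, where $\Pi$ is the orthoprojector onto $E^\perp$. The risk of $H^T\omega$ is at least $\max_\cX\|(B-H^TA)x\|$ by Jensen's inequality, and $B-H^TA=B$ on $E$. If $\wh x$ minimizes $\|\omega-Ay\|_2$ over $\cX$, then $z=(\wh x-x)/2\in\cX$ and $\|\Pi z\|_2\le\sigma\|\xi\|_2$. So the risk of $B\wh x$ is at most
\[
2\,\bE\max\{\|Bz\|:\ z\in\cX,\ \|\Pi z\|_2\le\sigma\|\xi\|_2\}.
\]
By compactness and dominated convergence, this has a limit not exceeding 2 as $\sigma\to0$.\qed

\step1 To prove (i) we use a Hanner polytope; such polytopes serve as examples with few facets and few vertices in \cite{FLM}. Start with $(\bR,|\cdot|)$ and repeatedly double the space. A {\sl max step} takes the norm $\max[\|w\|,\|w'\|]$, and a {\sl sum step} takes $\|w\|+\|w'\|$. Perform the steps (max, max, sum) $J$ times, and then (sum, sum, max) $J$ times. Let $\log_2a_l$ and $\log_2b_l$ count the max steps and the sum steps among the first $l$ steps. The final values of $a_l$ and $b_l$ both equal $b=8^J$, and the final dimension is $\nu=b^2$.

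We have $\|w\|=\max_{f\in\cF}f^Tw$, where $\cF\subset\{0,\pm1\}^\nu$ is built as follows. Initially $\cF=\{\pm1\}$. A max step replaces it by all vectors $[f;0]$ and $[0;f]$, and a sum step by all vectors $[f;f']$. Exchanging the two rules gives a set $\cG$ with $\|u\|_*=\max_{g\in\cG}g^Tu$. Each step doubles or squares the cardinalities, so
\[
\log_2|\cF|=b\Big(1+\sum_{l\ \rm max}\frac1{b_l}\Big)\le6b,\qquad\log_2|\cG|=b\Big(1+\sum_{l\ \rm sum}\frac1{a_l}\Big)\le3b .
\]

\step2 Let $f'$ be uniform on $\cF$, with support $T'$. Given $T'$, the signs of $f'$ are independent and symmetric. Each index lies in $T'$ with probability $1/b$. Fix $f\in\cF$ with support $T$, and $i\in T$. The quantity $\bE\{|T\cap T'|\,\big|\,i\in T'\}$ starts from 1, is unchanged at a max step, and increases by $b_{l-1}/a_{l-1}$ if step $l$ is a sum step. Its final value is therefore
\[
1+\sum_{j=0}^{J-1}2^{-j-2}+\sum_{j=0}^{J-1}3\cdot2^{j-J}\le\frac92 .
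\]
For $p\in\bR^\nu$, the Khintchine inequality with constant $1/\sqrt2$ \cite{Szarek} and the Cauchy and Jensen inequalities give
\begin{equation}\label{khin}
\bE|p^Tf'|\ge\frac1{\sqrt2}\,\bE\sum_{i\in T\cap T'}\frac{|p_i|}{\sqrt{|T\cap T'|}}
\ge\frac1{\sqrt2}\sum_{i\in T}\frac{|p_i|}{b\sqrt{9/2}}\ge\frac{f^Tp}{3b}.
\end{equation}

\step3 Let $\cX=[-1,1]^\cF$. Let $E$ be the image of the embedding $w\mapsto(f^Tw)_{f\in\cF}$, and let $B$ be a left inverse of this embedding. Then $\|Bx\|\le1$ on $\cX\cap E$. Suppose $G=B$ on $E$, and let $p_f$ be the columns of $G$. Then $\sum_fp_ff^T=I_\nu$, and by (\ref{khin})
\[
\max_{x\in\cX}\|Gx\|=\max_{f'\in\cF}\sum_f|p_f^Tf'|\ge\sum_f\frac{f^Tp_f}{3b}=\frac b3 .
\]
Lemma \ref{lem:ext} gives $\RiskLin/\RiskOpt\ge b/9$. The sets $\cX$ and $\cB_*$ are spectratopes of sizes $|\cF|$ and $|\cG|$, both at most $2^{6b}$. For $D\ge2^{48}$, choose the largest $J$ with $2^{6b}\le D$. For smaller $D$ the claim is trivial, since the ratio is at least 1. This proves (i).

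\step4 From now on the loss is Euclidean. Suppose that there are $x_1,\dots,x_k\in\cX$ with
\begin{equation}\label{l1}
\Big\|\sum_iy_ix_i\Big\|_\cX\ge\frac12\|y\|_1\qquad\forall y\in\bR^k .
\end{equation}
We claim that then $\Lambda(\cX)\ge c\sqrt k$. By Kashin's theorem \cite{Kashin}, there is a subspace $E_0\subset\bR^k$ of dimension at least $k/2$ on which $\|y\|_1\ge c_0\sqrt k\|y\|_2$, with an absolute $c_0>0$. Let $E=\{\sum_iy_ix_i:y\in E_0\}$, and let $B$ satisfy $B\sum_iy_ix_i=\frac12c_0\sqrt k\,y$. Then $\|Bx\|_2\le1$ on $\cX\cap E$. If $G=B$ on $E$, the matrix $[Gx_1,\dots,Gx_k]$ acts on $E_0$ as $\frac12c_0\sqrt k$ times the identity. So $\sum_i\|Gx_i\|_2^2\ge c_0^2k^2/8$, and Lemma \ref{lem:ext} proves the claim.

This gives the lower bounds in (iii). For $q=1$ take the basic orths. For $q\ge2$ take $k=\lfloor\min[q,\log_2n]\rfloor$, index $2^k$ coordinates by $s\in\{\pm1\}^k$, and let $x_i=2^{-k/q}(s_i)_s$. The upper bounds follow from Proposition \ref{pr:main}, Lemma \ref{lem:const}, and the bound $T_2\le\sqrt n$ for the $\|\cdot\|_1$-ball.

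\step5 The first inequality in (ii) is contained in Proposition \ref{pr:main}. For the second, let $K$ be the Gaussian $K$-convexity constant of $\|\cdot\|_\cX$. It coincides with that of the conjugate norm $\phi_\cX$, so for $\xi\sim\cN(0,I_n)$ and every square integrable map $h:\bR^n\to\bR^n$,
\[
\bE\,\phi_\cX^2(G\xi)\le K^2\,\bE\,\phi_\cX^2(h(\xi)),\qquad G=\bE\{h(\xi)\xi^T\}.
\]
Pisier's theorem \cite{Pisier} states that if no $x_1,\dots,x_k\in\cX$ satisfy (\ref{l1}), then $K$ is bounded by a function of $k$ alone.\footnote{The theorem is often stated for a single Banach space. The uniform version follows by passing to an $\ell_2$-sum, since the hypothesis implies type $p>1$ with $p$ and the type constant depending only on $k$.} In view of item 4$^o$, it remains to prove that
\begin{equation}\label{TK}
T_2\le22\,K\Lambda^2(\cX).
\end{equation}

Take $W\succ0$ in the smallest lift, and change coordinates so that $W=I_n$. The number $T=(\bE\|\xi\|_\cX^2)^{1/2}$ can be made arbitrarily close to $T_2$ by the choice of $W$. Choose $h$ with $\phi_\cX(h(\xi))=\|\xi\|_\cX/T$ and $h^T(\xi)\xi=\|\xi\|_\cX^2/T$, and put $S=(GG^T)^{1/2}$. Then $\Tr\,S\ge\Tr\,G=T$. Moreover $\bE\,\phi_\cX(S\xi)\le K$, because $S\xi$ and $G\xi$ have the same law.

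Let $A=I_n$ and $B=S^{1/2}$. If $\wh x$ minimizes $\phi_\cX(S(\omega-y))$ over $\cX$, then
\[
\|B(\wh x-x)\|_2^2\le\|\wh x-x\|_\cX\,\phi_\cX(S(\wh x-x))\le4\phi_\cX(S\xi),
\]
so $\RiskOpt\le2\sqrt K$. On the other hand, let $H^T\omega$ have risk $r$. Then $\|(B-H^T)x\|_2\le r$ on $\cX$, and $I_n\in\Conv\{xx^T:x\in\cX\}$ implies $\|B-H^T\|_\Fro\le r$. The signal $x=0$ and (\ref{LO}) give $\|H\|_\Fro\le\sqrt{\pi/2}\,r$. Hence $\sqrt T\le\|B\|_\Fro\le(1+\sqrt{\pi/2})r$, and (\ref{TK}) follows.\qed

\subsection{Proof of Proposition \ref{pr:mod}}\label{pf:mod}

Call a random vector $x$ {\sl good} if it takes values in $\cX$ and
\[
\bE\,\e^{h^TAx}\le4\,\e^{\|h\|_2^2/8}\qquad\forall h\in\bR^m .
\]
By Jensen's inequality, conditional expectations of good vectors are good.

\step1 {\sl There is a good $x_0$ with $\|Bx_0\|\ge\mM/4$ almost surely.} Let $f$ be a finite convex combination of the functions $y\mapsto\cosh(h^Ty)\e^{-\|h\|_2^2/2}$. It is convex, even and positive, with $f(0)\le1$ and $\bE f(\xi)=1$. So the Minkowski function $\theta$ of the set $\{f\le4\}$ is a seminorm with $\Prob\{\theta(\xi)\le1\}\ge3/4$.

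By (\ref{LO}), the variance of $\theta(\xi)$ is at most $(\pi/2-1)(\bE\theta(\xi))^2$. If $\bE\theta(\xi)$ exceeded 2, Cantelli's inequality would give
\[
\Prob\{\theta(\xi)\le1\}\le\frac{\pi/2-1}{\pi/2-1+1/4}<\frac34 .
\]
Hence $\theta/2$ is admissible. By (\ref{mod}), the compact set ${\cal Z}=\{z\in\cX:\|Bz\|\ge\mM\}$ contains a point with $\theta(Az)\le2$, that is, with $f(Az/2)\le4$.

The expression $\bE_{z\sim P}f(Az/2)$ is bilinear in $(P,f)$ and continuous in $P$ on the weakly compact set of distributions on ${\cal Z}$. By the minimax theorem, there is one $P$ for which it is at most 4 for all our $f$. Take $x_0=\pm z/4$, with $z\sim P$ and an independent symmetric sign. Then $\bE\,\e^{h^TAx_0}=\bE\cosh((h/2)^TAz/2)\le4\e^{\|h\|_2^2/8}$.

\step2 {\sl If $x$ is good, $Y$ is any random element, and $x'=\bE\{x|Y\}$, then}
\begin{equation}\label{info}
\bE\|Ax'\|_2^2\le\tfrac12I(x;Y)+\ln2,
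\end{equation}
{\sl where $I$ is the mutual information.} Indeed, let $\mathrm{KL}(Y)$ be the Kullback--Leibler divergence of the conditional law of $x$ from its unconditional law. The Donsker--Varadhan inequality gives, for every $h$,
\[
h^TAx'\le\mathrm{KL}(Y)+\ln4+\|h\|_2^2/8 .
\]
Substitute $h=4Ax'$ and take expectations.

\step3 Let $Y$ be the first pair $(i,s)\in\{1,\dots,N\}\times\{\pm1\}$ which maximizes $s\,u_i^TBx_0$, and let $x_1=\bE\{x_0|Y\}$. On the event $Y=(i,s)$ we have $s\,u_i^TBx_0\ge\mM/8$. Therefore
\begin{equation}\label{start}
\|Bx_1\|\ge\mM/8\quad\hbox{almost surely.}
\end{equation}
By (\ref{info}), $\bE\|Ax_1\|_2^2\le\frac12\ln2N+\ln2\le3\ln2N$. Since $x_1$ is good, also $1+2\bE[Ax_1]_i^2\le\bE\cosh(2[Ax_1]_i)\le4\sqrt\e<7$ for every $i$. Thus $\bE\|Ax_1\|_2^2\le3d$.

\step4 With fresh independent noises $\xi_k\sim\cN(0,I_m)$, define good vectors
\[
x_{k+1}=\bE\{x_k\,|\,\omega_k\},\qquad\omega_k=Ax_k+\xi_k,\qquad k=1,\dots,J .
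\]
Since $I(x_k;\omega_k)\le\frac12\bE\|Ax_k\|_2^2$, relation (\ref{info}) gives $\bE\|Ax_{k+1}\|_2^2\le\frac14\bE\|Ax_k\|_2^2+\ln2$. Hence
\begin{equation}\label{end}
\bE\|Ax_{J+1}\|_2^2\le4^{-J}\cdot3d+\tfrac43\ln2\le2 .
\end{equation}
For every estimate $\wh w$, Jensen's inequality gives $\bE\|Bx_{k+1}-\wh w(\omega_k)\|\le\bE\|Bx_k-\wh w(\omega_k)\|\le\Risk[\wh w]$. Consequently,
\begin{equation}\label{move}
\bE\|B(x_k-x_{k+1})\|\le2\,\RiskOpt .
\end{equation}

\step5 Let $x\in\cX$ and $\|Ax\|_2\le1$. The minimum of the densities of $\cN(Ax,I_m)$ and $\cN(-Ax,I_m)$ has integral at least $\Prob\{|g_1|>1\}>1/3.2$. The prior uniform on $\{x,-x\}$ therefore gives $\|Bx\|\le3.2\,\RiskOpt$. By scaling, $\|Bx\|\le3.2\max[1,\|Ax\|_2]\,\RiskOpt$ on all of $\cX$. With (\ref{end}), this yields
\[
\big(\bE\|Bx_{J+1}\|^2\big)^{1/2}\le3.2\sqrt3\,\RiskOpt\le6\,\RiskOpt .
\]
Combining this with (\ref{start}) and (\ref{move}), we get $\mM/8\le(2J+6)\RiskOpt$.

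For the Euclidean norm,
\[
\bE\|Bx_k\|_2^2=\bE\|Bx_{k+1}\|_2^2+\bE\|B(x_k-x_{k+1})\|_2^2 .
\]
The last term is a Bayesian mean squared error, so it is at most $\RiskOpt_2^2$. Summing over $k$ gives $\mM^2/64\le(J+36)\RiskOpt_2^2$.\qed

\subsection{Proof of Proposition \ref{pr:comp}}\label{pf:comp}

\step1 Let $\theta$ be admissible. For every $i$ and $x$ we have $|u_i^TBx|\le\mR[\theta]\max[\|x\|_\cX,\theta(Ax)]$. By the Hahn--Banach theorem, the functional $(x,Ax)\mapsto u_i^TBx$ extends to a functional $(x,y)\mapsto c_i^Tx+h_i^Ty$ bounded by $\mR[\theta]\max[\|x\|_\cX,\theta(y)]$. The matrix $H=[h_1,\dots,h_N]$ then has $\mb(H)\le\mR[\theta]$ and $\ms(H)\le\mR[\theta]$. So $\inf_H[\mb+\ms]\le2\mM$.

\step2 Let $\wh\ms(H)$ be the empirical average in (\ref{saa}). The function $\ms$ is a norm on $\bR^{m\times N}$. If $\ms(H)=1$, the columns of $H$ have Euclidean length at most $\sqrt{\pi/2}$, so $\wh\ms(H)$ is Lipschitz in $(\xi^1,\dots,\xi^S)$ with constant $\sqrt{\pi/(2S)}$. By Gaussian concentration,
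\[
\Prob\{|\wh\ms(H)-1|>1/4\}\le2\e^{-S/(16\pi)} .
\]
Take a $\frac16$-net of the unit sphere of $\ms$ with at most $13^{mN}$ points. With probability at least $1-\epsilon$ we have $|\wh\ms-1|\le1/4$ on the net, and then $\frac12\ms\le\wh\ms\le\frac32\ms$ everywhere. In this event
\[
\mb(\wh H)+\ms(\wh H)\le3\inf_H[\mb+\ms]\le6\mM .
\]

\step3 For the uniform norm $U=I$, and (i) follows. In (ii), $\|\wh H^TA(\wh x-x)\|_\infty\le2\|\wh H^T\xi\|_\infty$, so
\[
\|B(\wh x-x)\|\le2\|UB(\wh x-x)\|_\infty\le4\mb(\wh H)+4\|\wh H^T\xi\|_\infty .
\]
This and (\ref{LO}) give both bounds.

Finally, let $H^T\omega$ have risk less than $r$. Then $\theta(y)=\|H^Ty\|/r$ is admissible (take $x=0$), and $\|(B-H^TA)x\|\le r$ on $\cX$. Hence $\mM\le\mR[\theta]\le2r$.\qed

\subsection{Proof of Proposition \ref{pr:tree}}\label{pf:tree}

The signals are combinations of paths in a tree. For every seminorm, the image of a random path is no larger on average than the noise. However, the support of the image of a node encodes the ancestors of that node, and $\chi^2$ tests can read this code.

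\step1 {\sl The signal set.} Let $R=2^{22}$ and $n_l=R^{L+l}$. A {\sl node of level} $l$, $0\le l\le L$, is a sequence $v=(s_1,\dots,s_l)$ with $s_i\in\{\pm1\}^{n_i}$. Its parent $v^-$ is obtained by deleting the last term. Level $l\ge1$ has at most $2^{2n_l}$ nodes. A {\sl path} $P$ consists of a node of level $L$ and its ancestors of positive level. Signals are indexed by the nodes of positive level, and $\chi_P$ is the indicator of $P$. Put
\[
\cX=\Conv\{\pm\chi_P\},\qquad\|x\|_\#=\max_P\sum_{v\in P}|x_v| .
\]
For $x\in\cX$, fix a representation $x=\sum_P\mu_P\chi_P$ with $\sum_P|\mu_P|\le1$. Let $q_v$ be the sum of $|\mu_P|$ over the paths through $v$ (all paths, for the root), and let $\delta_v=q_{v^-}-q_v$. Then $|x_v|\le q_v$, the numbers $q_v$ sum to at most 1 on each level, and
\begin{equation}\label{flow}
\sum_{v'\ne v:\ (v')^-=v^-}|x_{v'}|\le\delta_v,\qquad\sum_{v\in P}\delta_v\le1\quad\forall P .
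\end{equation}

In (i), let $B$ have the rows $\chi_P^T$. Then $\nu\le2^{2n_L}$, so $\log_2\log_2\nu\le44L+1$. Also $\|Bx\|_\infty\le\|x\|_\#$ and $\|B\chi_P\|_\infty=L$. In (ii) we have $\|\chi_P\|_2=\sqrt L$ and, for $x,x'\in\cX$,
\[
\|x-x'\|_2^2\le\sum_v(q_v+q'_v)|x_v-x'_v|=\sum_P(|\mu_P|+|\mu'_P|)\sum_{v\in P}|x_v-x'_v|\le2\|x-x'\|_\# .
\]
By the last claim of Proposition \ref{pr:comp}, it thus suffices to build $A$ with the following two properties.
\begin{enumerate}
\item[(a)] For every admissible $\theta$ there is a path with $\theta(A\chi_P)\le1$.
\item[(b)] Some estimate $\wh x$ with values in $\cX$ has $\bE\|\wh x-x\|_\#\le16$ for all $x\in\cX$.
\end{enumerate}

\step2 {\sl The sensing matrix.} The observation consists of blocks $(k,l)$, $0\le k<l\le L$. Fix a block and put $j=l-k$, $t=4^j$.

A uniformly random word in $\{1,\dots,8t\}^{tn_l}$ agrees with a given word in at least $n_l$ positions with probability at most $\binom{tn_l}{n_l}(8t)^{-n_l}\le(\e/8)^{n_l}\le2^{-n_l}$. So greedy selection gives $2^{n_l}$ words, any two of which agree in fewer than $n_l$ positions. This is enough to assign distinct words $c(u)$ to all nodes $u$ of levels below $l$.

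The coordinates of the block are the triples $(i,\alpha,\alpha')$ with $1\le i\le tn_l$ and $1\le\alpha,\alpha'\le8t$. Let $v=(s_1,\dots,s_l)$, and let $u$ be its ancestor of level $k$. Define the vector $a_v=a_v^{kl}$ by placing the value
\[
2^{-j}t^{-1/2}\,[s_l]_{\lceil i/t\rceil}\quad\hbox{at the coordinate}\quad(i,\,c_i(u),\,c_i(v^-)),\qquad i=1,\dots,tn_l,
\]
and zeros elsewhere. Its length is $\beta=\beta_{kl}=2^{-j}\sqrt{n_l}$. The block $(k,l)$ of $Ax$ is
\[
y^{kl}=\sum_{v\ {\rm of\ level}\ l}x_va_v^{kl} .
\]
The total dimension is $m=\sum_{k<l}64t^3n_l\le64L^2\,2^{6L}2^{44L}\le2^{58L}$.

For a node $u$ of level $k$, let $I_u$ be the set of the $8t^2n_l$ coordinates of the form $(i,c_i(u),\alpha')$. Let $e_{ul}$ be the length of the restriction of $y^{kl}/\beta$ to $I_u$. If $v$ descends from $u$, then $a_v$ is supported on $I_u$. Otherwise the restriction of $a_v$ to $I_u$ has length at most $\beta/\sqrt t=2^{-j}\beta$. Hence
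\begin{equation}\label{eup}
e_{ul}\le\min[1,\,q_u+2^{-j}].
\end{equation}
If $v$ and $v'$ have different parents, then $|a_v^Ta_{v'}|\le\beta^2/t$. Together with (\ref{flow}), this gives
\begin{equation}\label{cross}
\big|a_v^Ty^{kl}/\beta^2-x_v\big|\le\delta_v+4^{-j}.
\end{equation}
In particular, for every descendant $v$ of $u$ on level $l$,
\begin{equation}\label{elow}
|x_v|\le e_{ul}+\delta_v+4^{-j}.
\end{equation}

\step3 {\sl Property} (a). Let $P$ be given by independent uniform sign vectors $s_1,\dots,s_L$. Group the blocks by their second index $l$. The $l$-th group of $A\chi_P$ is $M_ls_l$, where the matrix $M_l$ depends only on $s_1,\dots,s_{l-1}$ and has squared spectral norm at most $\sum_{j\ge1}4^{-j}=1/3$.

For a fixed such matrix $M$, a uniform sign vector $s$, and a convex function $f$ of at most linear growth,
\[
\bE f(Ms)\le\bE f(\sqrt{\pi/2}\,Mg)\le\bE f(g'),
\]
where $g,g'$ are standard Gaussian vectors. The first inequality is Jensen's, conditionally on the signs of $g$. The second holds because $\frac\pi2MM^T\preceq I$. Apply this to the groups $l=L,L-1,\dots,1$ in turn, each time conditioning on $s_1,\dots,s_{l-1}$ and integrating over the groups already replaced by independent Gaussians. We obtain $\bE\,\theta(A\chi_P)\le\bE\,\theta(\xi)\le1$, which proves (a).

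\step4 {\sl The estimate.} For $u$ of level $k\ge1$ and $l>k$, put
\[
\wh e^{\,2}_{ul}=\beta_{kl}^{-2}\sum_{\iota\in I_u}\big([\omega^{kl}]_\iota^2-1\big).
\]
Call $u$ {\sl marked} if $\wh e^{\,2}_{ul}\ge5\cdot4^{-(l-k)}$ for some $l>k$. Nodes of level $L$ are never marked. For $v$ of level $l$, set $\widetilde x_v=(a_v^{0l})^T\omega^{0l}/\beta_{0l}^2$ if $v$ is marked, and $\widetilde x_v=0$ otherwise. Let $\wh x$ be a point of $\cX$ nearest to $\widetilde x$ in $\|\cdot\|_\#$.

Fix $x\in\cX$. For $z>0$ we have $\Prob\{|g_1|>\sqrt{2z}\}\le2\e^{-z}$ and, by \cite[Lemma 1]{LM}, $\Prob\{|\chi^2_r-r|>2\sqrt{rz}+2z\}\le2\e^{-z}$. Take $z=3n_k$ and $r=8t^2n_l$, and recall that $n_l=R^jn_k$ and $e_{ul}\le1$. With probability at least $1-4\e^{-3n_k}$ we get
\begin{equation}\label{ev1}
|\wh e^{\,2}_{ul}-e_{ul}^2|\le\frac{2\sqrt{2z}}\beta+\frac{2\sqrt{rz}+2z}{\beta^2}
\le(2\sqrt6+2\sqrt{24}+6)\,16^jR^{-j/2}\le4^{-j}.
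\end{equation}
Level $k$ has at most $2^{2n_k}$ nodes, so (\ref{ev1}) holds for all $u$ and $l$ outside an event of probability at most $4L^2\exp\{-R^L\}$.

Each level has at most $2^L$ nodes with $q_v\ge2^{-L}$, and $\beta_{0l}^{-2}\le R^{-L}$. By Chebyshev's inequality, outside an event of probability at most $L^32^LR^{-L}$,
\begin{equation}\label{ev2}
|(a_v^{0l})^T\xi^{0l}|/\beta_{0l}^2\le1/L\quad\hbox{for all $l\ge1$ and all $v$ of level $l$ with }q_v\ge2^{-L}.
\end{equation}
The two exceptional probabilities sum to less than $1/L$.

\step5 {\sl Property} (b). Assume (\ref{ev1}) and (\ref{ev2}). If $u$ is marked, then $e_{ul}\ge2\cdot2^{-j}$ for some $l$, and (\ref{eup}) gives $q_u\ge2^{-L}$. By (\ref{cross}) and (\ref{ev2}), every marked node $v$ of level $l$ therefore satisfies
\begin{equation}\label{marked}
|\widetilde x_v-x_v|\le\delta_v+4^{-l}+1/L .
\end{equation}
If $u$ of level $k$ is not marked, then $e_{ul}\le\sqrt6\cdot2^{-j}$ for all $l>k$. By (\ref{elow}), {\sl every} descendant $v$ of $u$ on a level $l>k$ then satisfies
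\begin{equation}\label{unmarked}
|x_v|\le\delta_v+3\cdot2^{-(l-k)} .
\end{equation}

Consider a path $P$, and let $u$ be its unmarked node of the smallest level. The error at $u$ is $|x_u|\le1$. The errors at the other unmarked nodes of $P$ obey (\ref{unmarked}), and those at the marked nodes obey (\ref{marked}). Using (\ref{flow}), we get
\[
\sum_{v\in P}|\widetilde x_v-x_v|\le1+\sum_{v\in P}\delta_v+\frac13+1+3<7 .
\]
Thus $\|\wh x-x\|_\#\le14$ with probability at least $1-1/L$. Since always $\|\wh x-x\|_\#\le2L$, the expected error is at most 16.\qed

\end{document}
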